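\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\prt}[1]{\langle #1\rangle}

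\begin{document}

\title[Negative spheres carried by complex curves]
{The Stipsicz--Szab\'o conjecture for spheres carried by complex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stipsicz and Szab\'o conjectured that an embedded sphere $S$ in a $4$-manifold $X$
with $b^+>1$ and non-trivial Seiberg--Witten invariant satisfies $S^2\ge C\,b_2(X)$,
and they proposed $C=-5$.
We prove this inequality, with $C=-5$, for all spheres in projective surfaces
that are obtained from a complex curve with arbitrary singularities
by orienting its components arbitrarily and modifying it near its singular points.
The bound extends to every genus.
In a $K3$ surface, such a sphere has square at least $-88$,
and the Finashin--Mikhalkin value $-86$ is optimal when the singularities are ordinary.
The conjecture for general smooth spheres is not settled here.
\end{abstract}

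\maketitle

\section{Introduction}\label{sec:intro}

Thanks to the adjunction inequality,
gauge theory controls embedded surfaces of large positive square in a $4$-manifold.
Very little is known about surfaces of large negative square.
In this paper, we study the latter by means of vector bundles on complex surfaces.

Problem 4.105 of Kirby's list~\cite{Kirby} asks whether
the squares of the smoothly embedded spheres in a given $4$-manifold,
for instance the $K3$ surface, are bounded from below.
A quantitative answer is predicted in~\cite[Conjecture 1.3]{SS}.

\begin{conjecture}[Stipsicz--Szab\'o]\label{conj:SS}
There is a constant $C$ such that $S^2\ge C\,b_2(X)$ holds
for every smoothly embedded sphere $S$ in every closed oriented $4$-manifold $X$
with $b^+(X)>1$ and non-trivial Seiberg--Witten invariant.
\end{conjecture}

On the basis of their examples, Stipsicz and Szab\'o name $C=-5$ as the best candidate.

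\begin{example}\label{ex:FM}
The elliptic $K3$ surface $y^2=x^3+t^4(t-1)^4$ has three fibers of type $\mathrm{IV}^*$.
Together with a section, they form a tree of $22$ spheres of square $-2$.
Orient these spheres so that all $21$ intersections become negative, and smooth the intersections.
The result is a sphere of square $-44-42=-86$,
which is due to Finashin and Mikhalkin~\cite{FM}.
If we first blow up a node of the tree $k$ times in succession,
and add the exceptional curves to the tree,
then we obtain a sphere of square $-86-5k$ in a surface with $b_2=22+k$ (see~\cite{SS}).
\end{example}

No sphere of square less than $-86$ is known in the $K3$ surface,
and no lower bound is known either.
See Nakamura and Qin~\cite{NQ} for a recent account and for the relation to slice links.

The lower bounds obtained so far are of two kinds.
Those of the first kind come from branched coverings,
and they require the class of $S$ to be divisible or characteristic
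(Rokhlin~\cite{Rokhlin}, Hamilton~\cite{Hamilton}).
Those of the second kind come from inequalities of Miyaoka--Yau type,
and they concern complex curves with their complex orientation
(Miyaoka~\cite{Miyaoka84, Miyaoka08}, Bauer et al.~\cite{Bauer}).
The sphere of square $-86$ is of neither kind.

The construction of Example~\ref{ex:FM} can be applied to curves that are not trees.
For instance, two smooth branches with opposite orientations can be joined by an annulus
however high their order of contact is,
and each order of contact lowers the square by $2$ without creating genus.
One might therefore hope to beat the constants $-5$ and $-86$ by a wide margin
by using curves with complicated singularities.

We show that this is impossible.
We introduce the notion of a surface \emph{carried by a complex curve},
which allows arbitrary singularities, arbitrary orientations of the components,
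and arbitrary surfaces inside the Milnor balls.
For a connected surface $S$ of genus $g$ carried by a curve
on a projective surface $X$ of non-negative Kodaira dimension, we prove
$$
S^2\;\ge\; -5\,b^-(X)+b^+(X)+4\,b_1(X)-4g
$$
(Theorem~\ref{thm:main}).
Hence Conjecture~\ref{conj:SS} holds for these spheres with the optimal constant $C=-5$.
We also explain the number $86$:
it expresses Mukai's inequality for the bundle of logarithmic $1$-forms along the curve
(Theorem~\ref{thm:K3} and \S\ref{subsec:demoFM}).

These results fall short of Conjecture~\ref{conj:SS} itself,
and they do not decide whether the $K3$ surface contains a smooth sphere of square less than $-86$.
Our proofs use the complex structure in an essential way.

The main step is a refinement of the inequality $c_1^2\le 4c_2$ for logarithmic cotangent bundles,
in which we gain $1$ for each center of odd multiplicity in an embedded resolution
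(Theorem~\ref{thm:defect}).
The unrefined inequality and the way of proving it are due to Bogomolov~\cite{Bogomolov}.
For nodal curves, Theorem~\ref{thm:main} can also be deduced from
the logarithmic inequality of~\cite{Miyaoka84}.
The refinement is what handles the other singularities.
Stability of logarithmic bundles along singular curves has been studied in the plane
by Dimca and Sernesi~\cite{DS},
and our use of non-simple bundles on $K3$ surfaces follows
Mukai~\cite{Mukai} and Lazarsfeld~\cite{Lazarsfeld}.

The paper is arranged as follows.
The notions we need are defined in \S\ref{sec:def},
and the results are stated in \S\ref{sec:main}.
In \S\ref{sec:local}, we bound the square of a carried surface
by an algebraic invariant of the curve, which we call the defect.
In \S\ref{sec:log}, we prove that the defect is non-negative,
and in \S\ref{sec:K3}, we improve this on $K3$ surfaces.
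Three examples are worked out in \S\ref{sec:demo},
and \S\ref{sec:remarks} contains remarks on the hypotheses.

\section{Definitions}\label{sec:def}

For an integer $n$, we put $\prt{n}:=0$ if $n$ is even, and $\prt{n}:=1$ if $n$ is odd.
The topological Euler number is denoted by $e$.
We use the same letter for a line bundle and its divisor class.
A divisor class is called \emph{effective} if it has a non-zero section;
in particular, the class $0$ is effective.
For a vector bundle $\VVV$ of rank $2$ on a compact complex surface, we put
$$
\Delta(\VVV):=4c_2(\VVV)-c_1(\VVV)^2.
$$
This number does not change when $\VVV$ is tensored with a line bundle.

Let $X$ be a smooth compact complex surface,
and let $D\subset X$ be a reduced, possibly reducible, curve.
For $P\in\Sing D$, we denote by $\mu_P$ the Milnor number
and by $r_P$ the number of local branches of $D$ at $P$.
We choose mutually disjoint closed Milnor balls $\Ball_P$.

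\begin{definition}\label{def:carried}
A smoothly embedded closed oriented surface $S\subset X$, not necessarily connected,
is \emph{carried by $D$} if $S$ coincides with $D$ outside the interiors of the balls $\Ball_P$,
and no connected component of $S$ is contained in one of these balls.
\end{definition}

An irreducible component of $D$ remains connected when the balls are removed.
Hence the orientation of $S$ gives a decomposition
$$
D=D_++D_-,
$$
where $D_+$ is the sum of the components on which $S$ has the complex orientation.
Since $H_2(X)\to H_2(X,\bigcup\Ball_P)$ is injective, we have $[S]=[D_+]-[D_-]$.
If $S$ is connected, then so is $D$.

Next we fix an embedded resolution
$$
\rho: Y\to X
$$
of $D$ by blowing up, as long as there is one,
a point at which the strict transform of $D$ is singular
or the reduced total transform of $D$ does not have normal crossings.
The strict transform of $D$ on $Y$ is smooth, and
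$$
B:=\rho^{-1}(D)_{\mathrm{red}}
$$
has simple normal crossings.
Let $\QQQ$ be the set of centers of the blow-ups, infinitely near ones included,
and let $\QQQ_P\subset \QQQ$ be the set of centers lying over $P\in\Sing D$.
For $q\in\QQQ$, we denote by $m_q$ the multiplicity at $q$ of the strict transform of $D$,
and by $j_q\in\{0,1,2\}$ the number of exceptional curves passing through $q$.
Note that $P$ is the only element of $\QQQ_P$ with $j_q=0$.
The reduced total transform of $D$ has multiplicity
$$
n_q:=m_q+j_q
$$
at $q$.
Let $E_q$ be the total transform on $Y$ of the exceptional curve over $q$.
The effective divisors $E_q$ are mutually orthogonal of square $-1$, and we have
\begin{equation}\label{eq:KY}
K_Y=\rho^*K_X+\sum_{q\in\QQQ}E_q,\qquad
K_Y+B=\rho^*(K_X+D)-\sum_{q\in\QQQ}(n_q-2)E_q.
\end{equation}

\begin{definition}\label{def:defect}
The \emph{defect} of $D$ is the integer
$$
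\delta(D):=4e(X\setminus D)-(K_Y+B)^2-\sum_{q\in\QQQ}\prt{n_q}.
$$
\end{definition}

By~\eqref{eq:KY}, we can also write
\begin{equation}\label{eq:defect2}
\delta(D)=4e(X\setminus D)-(K_X+D)^2+\sum_{q\in\QQQ}\bigl((n_q-2)^2-\prt{n_q}\bigr).
\end{equation}
Each term of the last sum is a non-negative multiple of $4$.

\begin{definition}\label{def:bundles}
We put
$$
\VVV_D:=\Omega^1_Y(\log B),\qquad \WWW_D:=(\rho_*\VVV_D)^{\vee\vee}.
$$
\end{definition}

The sheaf $\WWW_D$ is reflexive, and hence it is a vector bundle of rank $2$ on $X$.
It is the sheaf of logarithmic $1$-forms along $D$ in the sense of Saito~\cite{Saito}.
We have
\begin{equation}\label{eq:chern}
c_1(\VVV_D)=K_Y+B,\qquad c_2(\VVV_D)=e(Y\setminus B)=e(X\setminus D),\qquad c_1(\WWW_D)=K_X+D.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Surfaces of non-negative Kodaira dimension}

\begin{theorem}\label{thm:main}
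Let $X$ be a smooth projective surface of non-negative Kodaira dimension,
and let $S$ be a surface carried by a reduced curve on $X$.
Then
\begin{equation}\label{eq:main}
-S^2+2e(S)\;\le\;2e(X)-3\sign(X).
\end{equation}
In particular, if $S$ is connected of genus $g$, then
\begin{equation}\label{eq:maing}
S^2\;\ge\;-5\,b^-(X)+b^+(X)+4\,b_1(X)-4g.
\end{equation}
\end{theorem}

A projective surface with $b^+>1$ has $p_g>0$.
Therefore we obtain the following.

\begin{corollary}\label{cor:SS}
Let $X$ be a smooth projective surface with $b^+(X)>1$.
Every sphere $S$ carried by a reduced curve on $X$ satisfies $S^2>-5\,b_2(X)$.
\end{corollary}

Example~\ref{ex:FM} with $k\to\infty$ shows that $5$ cannot be replaced by a smaller number.
Stipsicz and Szab\'o also ask whether surfaces of a fixed positive genus
can have arbitrarily negative square.
By~\eqref{eq:maing}, carried surfaces cannot.

\subsection{$K3$ surfaces}

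A singular point of a curve is \emph{ordinary}
if its branches are smooth and have distinct tangents.
We denote by $p_a(D)$ the arithmetic genus of $D$.

\begin{theorem}\label{thm:K3}
Let $S$ be a connected surface of genus $g$ carried by a reduced curve $D$ on a $K3$ surface.

{\rm (1)} We have $S^2\ge -88-4g$.

{\rm (2)} We have $S^2\ge -86-4g$, unless $p_a(D)$ is odd
and $\WWW_D$ is a direct sum of two line bundles.

{\rm (3)} If $g$ is even and all singular points of $D$ are ordinary, then $S^2\ge -86-4g$.
\end{theorem}

Combining (3) with Example~\ref{ex:FM}, we obtain the following.

\begin{corollary}\label{cor:FM}
The minimal square of a sphere carried by a curve with ordinary singularities
on a $K3$ surface is $-86$.
\end{corollary}

\subsection{Bounds for the defect}

Theorems~\ref{thm:main} and~\ref{thm:K3} are deduced from a purely algebraic statement.

\begin{theorem}\label{thm:defect}
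Let $D$ be a reduced curve on $X$.

{\rm (1)} If $X$ is projective of non-negative Kodaira dimension, then $\delta(D)\ge 0$.

{\rm (2)} If $X$ is a $K3$ surface and $D$ is connected, then $\delta(D)\ge 4$.
If equality holds, then $\WWW_D$ is a direct sum of two line bundles
or $D$ is divisible by $2$ in $\Pic(X)$.
\end{theorem}

\section{The square of a carried surface}\label{sec:local}

In this section, $X$ is an arbitrary smooth compact complex surface,
and $S$ is a surface carried by $D$.

\begin{lemma}\label{lem:euler}
We have $e(S)\le e(D)-\sum_{P\in\Sing D}(1-\prt{r_P})$.
\end{lemma}

\begin{proof}
We put $S_P:=S\cap\Ball_P$.
Since $D\cap\Ball_P$ is contractible, we have
$$
e(S)=e(D)-\sum_P(1-e(S_P)).
$$
Every connected component of $S_P$ has non-empty boundary,
so that it has positive Euler number only if it is a disc.
The linking number of two components of the link $\partial S_P$ is, up to sign,
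the intersection multiplicity of the corresponding branches, and hence it is not zero.
Therefore $S_P$ has at most one disc component, and $e(S_P)\le 1$.
Since $S_P$ is orientable with $r_P$ boundary circles, we have $e(S_P)\equiv r_P \bmod 2$.
Thus $e(S_P)\le\prt{r_P}$.
\end{proof}

\begin{lemma}\label{lem:local}
For every $P\in\Sing D$, we have
$$
\sum_{q\in\QQQ_P}\bigl(m_q^2-\prt{m_q}\bigr)
+\sum_{q\in\QQQ_P}\bigl((n_q-2)^2-\prt{n_q}\bigr)
\;\le\;2\mu_P+2(1-\prt{r_P}).
$$
\end{lemma}

\begin{proof}
All sums in this proof are taken over $\QQQ_P$.
The formulas of Milnor and M.~Noether (see~\cite[\S10]{Milnor}) give
\begin{equation}\label{eq:milnor}
\sum m_q(m_q-1)=\mu_P+r_P-1.
\end{equation}
Consider the intersection number of the strict transform of $D$
with the reduced exceptional divisor over $P$.
It is $0$ on $X$, it is $r_P$ on $Y$,
and the blow-up at $q$ changes it by $m_q-j_qm_q$.
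Hence
\begin{equation}\label{eq:branches}
\sum(1-j_q)\,m_q=r_P.
\end{equation}
For any integers $m$ and $j$, we have the identity
$$
m^2+(m+j-2)^2=2m(m-1)-2(1-j)m+(j-2)^2.
$$
Summing it and using~\eqref{eq:milnor} and~\eqref{eq:branches}, we obtain
$$
\sum\bigl(m_q^2+(n_q-2)^2\bigr)=2\mu_P-2+\sum(j_q-2)^2=2\mu_P+2+f,
$$
where $f$ is the number of $q\in\QQQ_P$ with $j_q=1$.

The number $\prt{m_q}+\prt{n_q}$ is $1$ if $j_q=1$, and it is $2\prt{m_q}$ if $j_q\ne 1$.
By~\eqref{eq:branches}, the sum of the $m_q$ with $j_q\ne1$ has the parity of $r_P$.
Therefore
$$
\sum\bigl(\prt{m_q}+\prt{n_q}\bigr)=f+2\sum_{j_q\ne 1}\prt{m_q}\;\ge\; f+2\prt{r_P}.
$$
The lemma follows by subtraction.
\end{proof}

\begin{proposition}\label{prop:compare}
We have
\begin{equation}\label{eq:compare}
-S^2+2e(S)\;\le\;2e(X)-3\sign(X)-\delta(D).
\end{equation}
If equality holds, then equality holds in Lemma~\ref{lem:euler}.
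\end{proposition}

\begin{proof}
Let $m_q^{\pm}$ be the multiplicity at $q$ of the strict transform of $D_\pm$,
so that $m_q=m_q^++m_q^-$.
The strict transforms of $D_+$ and $D_-$ on $Y$ are disjoint.
Hence $D_+\cdot D_-=\sum_{q\in\QQQ} m_q^+m_q^-$.
Since
$$
4m_q^+m_q^-=m_q^2-(m_q^+-m_q^-)^2\le m_q^2-\prt{m_q},
$$
we have
$$
-S^2=-D^2+4D_+\cdot D_-\;\le\;-D^2+\sum_{q\in\QQQ}\bigl(m_q^2-\prt{m_q}\bigr).
$$
Combining this with Lemmas~\ref{lem:euler} and~\ref{lem:local}, we obtain
$$
-S^2+2e(S)\;\le\;-D^2+2e(D)+2\sum_P\mu_P-\sum_{q\in\QQQ}\bigl((n_q-2)^2-\prt{n_q}\bigr).
$$
The adjunction formula reads $\sum_P\mu_P=e(D)+(K_X+D)\cdot D$.
Thus the right-hand side is equal to
$$
(K_X+D)^2-K_X^2+4e(D)-\sum_{q\in\QQQ}\bigl((n_q-2)^2-\prt{n_q}\bigr),
$$
which is $4e(X)-K_X^2-\delta(D)$ by~\eqref{eq:defect2}.
It remains to substitute $K_X^2=2e(X)+3\sign(X)$.
\end{proof}

\section{Logarithmic cotangent bundles}\label{sec:log}

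In this section, $X$ is projective.
We use the following two theorems.

\begin{theorem}[Bogomolov~\cite{Bogomolov}; see {\cite[Chap.~9]{Friedman}}]\label{thm:bog}
Let $\WWW$ be a vector bundle of rank $2$ on $X$ with $\Delta(\WWW)<0$.
Then there is a saturated invertible subsheaf $L\subset\WWW$
such that $(2L-c_1(\WWW))\cdot H>0$ for every ample divisor $H$.
\end{theorem}

\begin{theorem}[Bogomolov--Sommese; see {\cite[Corollary 6.9]{EV}}]\label{thm:BS}
Let $B$ be a simple normal crossing divisor on a smooth projective surface $Y$.
Then no invertible subsheaf of $\Omega^1_Y(\log B)$ is big.
\end{theorem}

\subsection{Descent of the discriminant}

The next lemma is a standard application of elementary modifications
(see~\cite[Chap.~2]{Friedman}).

\begin{lemma}\label{lem:descent}
Let $\tau:Z'\to Z$ be the blow-up of a smooth projective surface at a point,
with exceptional curve $E$.
Let $\VVV$ be a vector bundle of rank $2$ on $Z'$, and put $\WWW:=(\tau_*\VVV)^{\vee\vee}$.
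Then
$$
\Delta(\WWW)\le\Delta(\VVV)-\prt{c_1(\VVV)\cdot E}.
$$
\end{lemma}

\begin{proof}
We write $\VVV|_E=\OOO_E(a)\oplus\OOO_E(b)$ with $a\ge b$.
Suppose that $a>b$, and let $\VVV'$ be the kernel of $\VVV\to\OOO_E(b)$.
Then $\VVV'$ is a vector bundle with
$c_1(\VVV')=c_1(\VVV)-E$ and $c_2(\VVV')=c_2(\VVV)-a$.
Hence
$$
\Delta(\VVV')=\Delta(\VVV)-2(a-b)+1\le\Delta(\VVV)-1.
$$
The exact sequence
$$
0\to\OOO_E(b+1)\to\VVV'|_E\to\OOO_E(a)\to 0
$$
shows that the degrees of the summands of $\VVV'|_E$ lie between $b+1$ and $a$.
Therefore, after finitely many such steps,
we reach a bundle whose restriction to $E$ has two summands of equal degree.
At least one step is needed if $c_1(\VVV)\cdot E=a+b$ is odd.

After a twist by a multiple of $E$, the last bundle is trivial on $E$,
and hence it is the pull-back of a vector bundle on $Z$ (see~\cite{Schwarzenberger}).
This bundle on $Z$ agrees with $\WWW$ outside one point, so that it is isomorphic to $\WWW$.
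\end{proof}

\begin{corollary}\label{cor:descent}
We have $\Delta(\WWW_D)\le\delta(D)$.
\end{corollary}

\begin{proof}
We apply Lemma~\ref{lem:descent} to the blow-ups composing $\rho$, starting from the last one.
The first Chern class of each intermediate bundle is the push-forward of $c_1(\VVV_D)$.
By the projection formula and~\eqref{eq:KY},
its degree on the exceptional curve over $q$ is $c_1(\VVV_D)\cdot E_q=n_q-2$.
Hence $\Delta(\WWW_D)\le\Delta(\VVV_D)-\sum\prt{n_q}$,
and the right-hand side is $\delta(D)$ by~\eqref{eq:chern}.
\end{proof}

\subsection{Invertible subsheaves}\label{subsec:subsheaves}

Let $L\subset\WWW_D$ be a saturated invertible subsheaf.
We denote by $L'\subset\VVV_D$ the saturated subsheaf with the same generic fiber.
Then $L'$ is invertible, and it agrees with $L$ outside the exceptional locus of $\rho$.
We put
$$
A_L:=2L-(K_X+D),
$$
and define integers $a_q$ by
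\begin{equation}\label{eq:aq}
2L'-(K_Y+B)=\rho^*A_L-\sum_{q\in\QQQ}a_qE_q.
\end{equation}
Finally we put
$$
b_q:=\max(a_q-1,0),\qquad \tilde A_L:=\rho^*A_L-\sum_{q\in\QQQ}b_qE_q.
$$

\begin{lemma}\label{lem:sub}
{\rm (1)} The class $(2L'-B)-(\rho^*K_X+\tilde A_L)$ is effective.

{\rm (2)} We have $A_L^2-\sum_q(a_q^2-\prt{a_q})\ge-\delta(D)$.

{\rm (3)} We have $A_L^2-\sum_q b_q(b_q+1)\ge-\delta(D)$.
If $a_q\ge 2$ for some $q$, then the left-hand side is at least $2-\delta(D)$.
\end{lemma}

\begin{proof}
(1) By~\eqref{eq:KY} and~\eqref{eq:aq}, this class is $\sum(b_q-a_q+1)E_q$.

(2) We have an exact sequence
$$
0\to L'\to\VVV_D\to M'\otimes\III_\Xi\to 0,
$$
where $M'=K_Y+B-L'$ and $\Xi\subset Y$ is a finite subscheme.
Hence
$$
\Delta(\VVV_D)=4\operatorname{length}(\Xi)-(L'-M')^2\;\ge\;-A_L^2+\sum a_q^2.
$$
Intersecting~\eqref{eq:aq} with $E_q$, we see that $a_q\equiv n_q\bmod 2$.
Therefore $\delta(D)=\Delta(\VVV_D)-\sum\prt{a_q}$, and (2) follows.

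(3) If $a_q\le 1$, then $b_q(b_q+1)=0\le a_q^2-\prt{a_q}$.
If $a_q\ge2$, then
$$
b_q(b_q+1)=a_q^2-a_q\le a_q^2-\prt{a_q}-2.
$$
Thus (3) follows from (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}~{\rm (1)}]
Suppose that $\delta(D)<0$.
Then $\Delta(\WWW_D)<0$ by Corollary~\ref{cor:descent}.
Let $L\subset\WWW_D$ be given by Theorem~\ref{thm:bog}, and let $H$ be ample on $X$.
By Lemma~\ref{lem:sub}~(3), we have
$$
\tilde A_L^2=A_L^2-\sum b_q^2\ge-\delta(D)>0,
\qquad
\tilde A_L\cdot\rho^*H=A_L\cdot H>0.
$$
Hence $\tilde A_L$ is big by the Riemann--Roch theorem.
Since a positive multiple of $K_X$ is effective,
Lemma~\ref{lem:sub}~(1) implies that $L'$ is big.
This contradicts Theorem~\ref{thm:BS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality~\eqref{eq:main} follows from Proposition~\ref{prop:compare}
and Theorem~\ref{thm:defect}~(1).
We obtain~\eqref{eq:maing} from $e(S)=2-2g$ and
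\begin{equation*}
2e(X)-3\sign(X)=4-4b_1(X)-b^+(X)+5b^-(X).\qedhere
\end{equation*}
\end{proof}

\section{Curves on $K3$ surfaces}\label{sec:K3}

In this section, $X$ is a $K3$ surface and $D$ is connected.
Since $K_X=0$, the formula~\eqref{eq:defect2} gives
\begin{equation}\label{eq:K3defect}
\delta(D)\ge 4e(X\setminus D)-D^2,\qquad \delta(D)\equiv -D^2=2-2p_a(D)\;\bmod 4.
\end{equation}
In particular, $\delta(D)$ is even.

\begin{lemma}\label{lem:semidef}
If the intersection matrix of the components of $D$ is negative semi-definite,
then $\delta(D)\ge 12$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_n$ be the components of $D$.
For $x=\sum x_iC_i$, we put $|x|:=\sum|x_i|C_i$, so that $|x|^2\ge x^2$.
If $x\ne0$ and $x^2=0$, then $|x|$ lies in the kernel of the intersection matrix.
Since $D$ is connected, this forces $x_i\ne 0$ for all $i$.
Hence $C_1,\dots,C_{n-1}$ have a negative-definite intersection matrix,
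and $n-1\le b^-(X)=19$.
It follows that $e(D)\le n+1\le 21$ and $e(X\setminus D)\ge3$.
Since $D^2\le0$, the assertion follows from~\eqref{eq:K3defect}.
\end{proof}

In the next two lemmas, we assume that the intersection matrix is not negative semi-definite.
Replacing a combination $x$ with $x^2>0$ by $|x|$,
we find an effective divisor $G$ supported on $D$ with $G^2>0$.
In particular, $X$ is projective, and the results of \S\ref{sec:log} apply.

\begin{lemma}\label{lem:noform}
For any saturated invertible subsheaf $L\subset\WWW_D$, the class $\tilde A_L$ is not effective.
\end{lemma}

\begin{proof}
Suppose that $\tilde A_L$ is effective.
By Lemma~\ref{lem:sub}~(1), there is a non-zero section $s$ of $L'^{\otimes2}$ that vanishes along $B$.
We take an irreducible component of the double covering of $Y$ defined by $\sqrt{s}$, and resolve it.
This yields a generically finite surjective morphism $f:Z\to Y$ from a smooth projective surface
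and a section $t$ of $f^*L'$ with $t^2=f^*s$.
We can assume that $B_Z:=f^{-1}(B)_{\mathrm{red}}$ has simple normal crossings.
Let $\eta\ne 0$ be the image of $t$ under
$$
f^*L'\to f^*\Omega^1_Y(\log B)\to\Omega^1_Z(\log B_Z).
$$
Since $t$ vanishes along $B_Z$, the form $\eta$ is a section of $\Omega^1_Z(\log B_Z)(-B_Z)$.
In other words, $\eta$ is a holomorphic $1$-form
whose pull-back to every component of $B_Z$ is zero.

Let $T\subset\Alb(Z)$ be the abelian subvariety generated by the images
of the Jacobians of the components of $B_Z$.
The $1$-form on $\Alb(Z)$ that induces $\eta$ vanishes on $T$, and hence $T\ne\Alb(Z)$.
Thus the morphism $Z\to\Alb(Z)/T$ is not constant, and it contracts every component of $B_Z$.
Let $N$ be the pull-back of an ample class by this morphism.
Then $N$ is nef and not numerically trivial, and $N\cdot f^*\rho^*G=0$.
Since $N^2\ge 0$ and $(f^*\rho^*G)^2>0$, this contradicts the Hodge index theorem.
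\end{proof}

\begin{lemma}\label{lem:A}
Let $L\subset\WWW_D$ be a saturated invertible subsheaf.

{\rm (1)} If $\delta(D)\le2$, then $-A_L$ is effective.

{\rm (2)} If $\delta(D)\le4$ and $A_L$ is effective, then $A_L=0$ and $\delta(D)=4$.
\end{lemma}

\begin{proof}
By the Riemann--Roch theorem on $Y$, we have
$$
\chi(\tilde A_L)=2+\tfrac12\Bigl(A_L^2-\sum b_q(b_q+1)\Bigr).
$$
If this number is positive, then $K_Y-\tilde A_L$ is effective
by Lemma~\ref{lem:noform} and Serre duality,
and hence its push-forward $-A_L$ is effective.
Thus (1) follows from Lemma~\ref{lem:sub}~(3).

Suppose that $\delta(D)\le 4$ and that $A_L$ is effective.
By Lemma~\ref{lem:noform}, we have $\tilde A_L\ne\rho^*A_L$, so that $a_q\ge2$ for some $q$.
Then Lemma~\ref{lem:sub}~(3) gives $\chi(\tilde A_L)\ge 3-\delta(D)/2>0$.
Hence $-A_L$ is effective too, and $A_L=0$.
Lemma~\ref{lem:sub}~(2) now gives $\delta(D)\ge a_q^2-\prt{a_q}\ge4$.
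\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}~{\rm (2)}]
Suppose that $\delta(D)\le4$.
By Lemma~\ref{lem:semidef}, the intersection matrix is not negative semi-definite.
By the Riemann--Roch theorem, Serre duality and Corollary~\ref{cor:descent}, we have
$$
2h^0(\End\,\WWW_D)\;\ge\;\chi(\End\,\WWW_D)=8-\Delta(\WWW_D)\;\ge\;4.
$$
Hence $\WWW_D$ has a non-zero endomorphism $\varphi$ of trace $0$.
Its determinant is a constant.

Suppose that $\det\varphi=0$.
Then $\varphi^2=0$, and $L:=\ker\varphi$ is a saturated invertible subsheaf.
We have $\WWW_D/L\cong M\otimes\III_\Xi$, where $M=D-L$ and $\Xi\subset X$ is a finite subscheme.
Since $\varphi$ induces a non-zero homomorphism $M\otimes\III_\Xi\to L$,
the class $A_L=L-M$ is effective.
By Lemma~\ref{lem:A}~(2), we have $\delta(D)=4$ and $D=2L$ in $\Pic(X)$.

Suppose that $\det\varphi\ne0$.
Then $\WWW_D=L_1\oplus L_2$, where $L_1$ and $L_2$ are the eigenbundles of $\varphi$,
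and we have $A_{L_2}=-A_{L_1}$.
If $\delta(D)\le2$, then $A_{L_2}$ is effective by Lemma~\ref{lem:A}~(1) applied to $L_1$.
This contradicts Lemma~\ref{lem:A}~(2) applied to $L_2$.
Since $\delta(D)$ is even, we have $\delta(D)=4$.
\end{proof}

We recall the inequality of Rokhlin~\cite{Rokhlin}.
If a connected surface $S$ of genus $g$ in a closed simply connected $4$-manifold $X$
represents a class divisible by $2$, then
$$
2g+b_2(X)\;\ge\;|\sign(X)-S^2/2|.
$$
For the $K3$ surface, this gives $S^2\ge-76-4g$.

\begin{proof}[Proof of Theorem~\ref{thm:K3}]
Since $2e(X)-3\sign(X)=96$, Proposition~\ref{prop:compare} reads
\begin{equation}\label{eq:K3bound}
S^2\;\ge\;-92-4g+\delta(D).
\end{equation}
Hence (1) follows from Theorem~\ref{thm:defect}~(2).

Suppose that $S^2<-86-4g$.
Since $S^2$ is even, we have $S^2=-88-4g$.
Therefore $\delta(D)=4$, and equality holds in Proposition~\ref{prop:compare}.
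By~\eqref{eq:K3defect}, the genus $p_a(D)$ is odd.
By Rokhlin's inequality, the class $[S]$ is not divisible by $2$,
and hence neither is $[D]=[S]+2[D_-]$.
Thus $\WWW_D$ is a direct sum of two line bundles by Theorem~\ref{thm:defect}~(2).
This proves (2).

Suppose moreover that all singular points of $D$ are ordinary, so that $\mu_P=(r_P-1)^2$.
From the equality in Lemma~\ref{lem:euler} and from $e(D)=2-2p_a(D)+\sum\mu_P$, we obtain
$$
2-2g=2-2p_a(D)+\sum_P\bigl((r_P-1)^2-\prt{r_P-1}\bigr).
$$
The last sum is divisible by $4$.
Hence $g\equiv p_a(D)\bmod 2$, and $g$ is odd.
This proves (3).
\end{proof}

\section{Demonstration}\label{sec:demo}

We compute the defect of three curves on $K3$ surfaces.

\subsection{The Finashin--Mikhalkin tree}\label{subsec:demoFM}

Let $D$ be the tree of Example~\ref{ex:FM}.
We have $e(X\setminus D)=1$ and $D^2=-2$, and $n_q=2$ for all $q$.
Hence $\delta(D)=6$, and the sphere of square $-86$ attains equality in~\eqref{eq:K3bound}.

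Here $\WWW_D=\Omega^1_X(\log D)$ has $\Delta(\WWW_D)=6$,
so that its Mukai vector $v$ satisfies $v^2=\Delta(\WWW_D)-8=-2$.
This is the smallest value allowed for a simple bundle by Mukai's inequality $v^2\ge-2$
(see~\cite{Mukai}).
In general, Corollary~\ref{cor:descent} and~\eqref{eq:K3bound} give
$S^2\ge -84-4g+v^2$ on a projective $K3$ surface, and $v^2\ge-2$ turns this into $S^2\ge-86-4g$.

\subsection{Two rational curves with a high contact}

Let $D=C_1+C_2$ consist of two smooth rational curves
that meet at a single point with intersection multiplicity $k$.
In suitable local coordinates, the branches are $y=\pm x^k$.
The links of the curves $y=cx^k$, where $c$ runs over a half of the unit circle from $1$ to $-1$,
sweep out an annulus.
Its boundary is the link of $D$, with the two components oriented oppositely.
Pushing this annulus into the Milnor ball, we see that $D$ carries a sphere of square
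$$
(C_1-C_2)^2=-4-2k.
$$
There are $k$ centers, and their multiplicities $n_q$ are $2,3,\dots,3$.
We have $e(X\setminus D)=21$ and $(K_Y+B)^2=k-3$.
Hence
$$
\delta(D)=84-(k-3)-(k-1)=88-2k,
$$
and Theorem~\ref{thm:defect}~(2) gives $k\le42$.
The logarithmic Miyaoka--Yau inequality $(K_Y+B)^2\le 3e(X\setminus D)$ gives only $k\le66$,
which would leave room for a sphere of square $-136<-5\,b_2(X)$.
This shows the role of the terms $\prt{n_q}$ in Definition~\ref{def:defect}.

\subsection{A curve of defect $4$}

The elliptic $K3$ surface $y^2=x^3+t^5(t-1)^2$ has two fibers of type $\mathrm{II}^*$
and one fiber $\Theta_1+\Theta_2+\Theta_3$ of type $\mathrm{IV}$,
where $\Theta_1$ meets the zero section.
Let $D$ be the union of these fibers and the zero section.
Then $D$ has $22$ components, $19$ nodes and one ordinary triple point.
We have $D^2=0$ and $e(X\setminus D)=1$, and hence $\delta(D)=4$ by~\eqref{eq:defect2}.
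Thus Theorem~\ref{thm:defect}~(2) is sharp.

The link of the triple point consists of three fibers of the Hopf fibration.
We join $\Theta_1$ and $\Theta_2$ by the annulus lying over an arc in the base
that avoids the image of the third fiber, and we leave $\Theta_3$ unchanged.
Smoothing the nodes as in Example~\ref{ex:FM},
we obtain a surface $S$ carried by $D$ that consists of two disjoint spheres of squares $-82$ and $-2$.
It satisfies $-S^2+2e(S)=92$, and hence it attains equality in~\eqref{eq:compare}.
Since $S$ is not connected, it does not yield a sphere of square $-88$.

\section{Further remarks}\label{sec:remarks}

\subsection{The remaining case on $K3$ surfaces}

We do not know whether a sphere of square $-88$ can be carried by a curve $D$ on a $K3$ surface.
By Theorem~\ref{thm:K3}, such a curve has a singular point that is not ordinary,
and the splitting of $\WWW_D$ defines two holomorphic foliations
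that are transverse everywhere on $X\setminus D$.

\subsection{The hypotheses of Theorem~\ref{thm:main}}

The assumption on the Kodaira dimension cannot be dropped,
because the Hirzebruch surfaces contain smooth rational curves of every negative square.

Attaching embedded tubes to $S$ preserves $S^2$ and lowers $e(S)$.
Hence~\eqref{eq:main} and~\eqref{eq:maing} also hold for all surfaces
obtained from carried surfaces by tubing.

Definition~\ref{def:carried} does not allow several parallel copies of a component of $D$.
Nor does it allow the gluing of two pairs with opposite ambient orientations,
such as the sum of a cusp fiber and a cuspidal cubic in $\overline{\CP}{}^2$ considered in~\cite{SS}.

\subsection{A question}

Both sides of~\eqref{eq:maing} make sense for any embedded surface in any closed oriented $4$-manifold.
For $g=0$, $b_1=b^+=0$ and $b^-=n$, the inequality becomes $S^2\ge-5n$.
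Up to orientation, this is the bound suggested by Ballinger~\cite{Ballinger} for spheres in $\#^n\CP^2$,
and his examples attain it when $n$ is divisible by $4$.
It is natural to ask whether~\eqref{eq:maing} holds for every connected smoothly embedded surface
under the hypotheses of Conjecture~\ref{conj:SS}.

\end{document}
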